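\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\nc}{\newcommand}\nc{\on}{\operatorname}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cE}{\mathcal E}\nc{\cF}{\mathcal F}
\nc{\cH}{\mathcal H}\nc{\cI}{\mathcal I}\nc{\cL}{\mathcal L}\nc{\cM}{\mathcal M}
\nc{\cN}{\mathcal N}\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}\nc{\cT}{\mathcal T}
\nc{\cU}{\mathcal U}\nc{\CC}{\mathbb C}\nc{\PP}{\mathbb P}\nc{\bS}{\mathbb S}
\nc{\SG}{\mathfrak S}\nc{\Bun}{\on{Bun}}\nc{\Fil}{\on{Fil}}\nc{\Pic}{\on{Pic}}
\nc{\Hom}{\on{Hom}}\nc{\des}{\on{des}}\nc{\la}{\lambda}\nc{\wh}{\widehat}

\begin{document}

\title[Hecke filtrations of conformal blocks]
{Hecke filtrations of conformal blocks and Brill-Noether theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

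\begin{abstract}
Enriquez and Rubtsov filtered the spaces of conformal blocks by vanishing on
Hecke modifications of the trivial bundle. They conjectured that the resulting
dimensions depend neither on the curve nor on the points of modification, and
asked for their values. We compute these dimensions for modifications along
lines, for $SL_r$ at level one, on any Brill-Noether general curve. They count
rectangular Young tableaux with few descents. On a Petri curve we characterize
the functions which come from conformal blocks: they are the multilinear
invariants vanishing on all maps of low degree from the curve to $\PP^{r-1}$.
At arbitrary level, we determine the filtration of a general curve when the
number of modifications is at most the genus. We show that the conjecture fails
for special curves and for special divisors. The proofs rest on a splitting
theorem for bundles of Demazure modules over linear systems.
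\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hecke maps and conformal blocks}

Let $C$ be a smooth projective complex curve of genus $g\geq 2$, with canonical
bundle $K$. Let $V$ be a vector space of dimension $r\geq 2$, and $G=SL(V)$.
For an integer $n\geq1$, we set
$$
N=rn,\qquad t=N-g .
$$
Let $D=\sum m_iP_i$ be an effective divisor of degree $N$. Denote by $X_D$ the
variety of rank $r$ bundles $\cE\supset V\otimes\cO_C$ such that the determinant
of the inclusion has divisor $D$. It is a product of affine Schubert varieties,
one for each $P_i$. If $D$ is reduced, then $X_D=\PP(V)^N$: a family of lines
$(\ell_i)$ gives the Hecke modification whose sections may have a simple pole at
$P_i$, with residue in $\ell_i$. Forgetting the inclusion defines the Hecke map
$$
\cH_D:X_D\to\Bun_r(C)_{\cO(D)}
$$
to the stack of bundles with determinant $\cO(D)$. It is a nonabelian version of
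the Abel-Jacobi map.

Let $\cL$ be the determinant line bundle on this stack. By \cite{BL}, the space
$CB_k=H^0(\Bun_r(C)_{\cO(D)},\cL^k)$ is the space of conformal blocks of level
$k\geq1$. We define $\Fil_{D,k}$ and $R_{D,k}$ as the kernel and the image of
$$
\cH_D^*:CB_k\to I_{D,k}:=H^0(X_D,\cH_D^*\cL^k)^G ,
$$
and we drop the index $k$ when $k=1$. For reduced $D$, the space $I_{D,k}$
consists of the invariants of $N$ vectors of $V$ which have degree $k$ in each
vector.

Enriquez and Rubtsov \cite{ER} used $\cH_D^*$ to write conformal blocks as
polynomials, and to express the KZB connection in terms of them. In sect.~8 of
that paper they introduced the kernels of such maps, attached to points $P_i$ and
dominant coweights $\chi_i$. For $\chi_i=m_i(r-1,-1,\ldots,-1)$ their kernel is
$\Fil_{D,k}$ with $D=r\sum m_iP_i$. When $r=2$, every dominant coweight has this
form. They raised three questions.

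1) Do the kernels form a vector bundle over the moduli space of pointed curves,
compatibly with collisions of the points? They conjectured that this is so.

2) What are the $q$-dimensions of the resulting filtration?

3) Which functional properties distinguish the polynomials coming from
conformal blocks?

\subsection{Main results}

We call $C$ {\it Brill-Noether general} if
$$
\dim W^s_d(C)\leq\rho(g,s,d):=g-(s+1)(g-d+s)
$$
whenever $s\geq0$ and $g-d+s\geq0$; a negative dimension means emptiness.
A general curve satisfies the Petri condition \cite{Gieseker}. This implies the
above inequalities, and also that the schemes $W^s_d\setminus W^{s+1}_d$ are
smooth \cite[ch.~IV]{ACGH}.

We call $D$ {\it regular} if $h^0(D)=1$ or $h^1(D)=0$. The divisor $NP$ is regular
when $P$ is not a Weierstrass point. Hence so is a general divisor with
prescribed multiplicities.

\subsubsection{Dimensions at level one}

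Let $\la=(n^r)$ be the rectangle with $r$ rows and $n$ columns. An entry $i$ of a
standard tableau $T$ is a descent if $i+1$ lies in a lower row. Let $\des_t(T)$ be
the number of descents $i<t$, and let us set
$$
\tau_n=\#\{T\text{ standard of shape }\la\ |\ \des_t(T)\leq r-1\}.
$$

\begin{thm}\label{thm:dim}
If $C$ is Brill-Noether general and $D$ is regular, then
$$
\dim R_D=\tau_n,\qquad \dim\Fil_D=r^g-\tau_n .
$$
In particular, $\cH_D^*:CB_1\to I_D$ is surjective iff $N\leq g+r+1$, and
injective iff $n\geq g+1$.
\end{thm}

Here $D$ need not be reduced. So over this open set of pairs $(C,D)$, the spaces
$\Fil_D$ form a vector bundle, including where points collide.

Set $\tau_{-1}=0$ and $\tau_0=1$. The $q$-dimension of the filtration is
$\sum_n(\tau_n-\tau_{n-1})q^n$. For $r=2$ and $g=2,3,4$, it equals
$$
1+q^2+2q^3,\qquad 1+q^2+3q^3+3q^4,\qquad 1+q^2+3q^3+7q^4+4q^5 .
$$

\begin{corollary}\label{cor:gue}
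Fix $r$, and give the mass $(\tau_n-\tau_{n-1})/r^g$ to the point
$(n-g/r)/\sqrt{g/r}$. As $g\to\infty$, this measure tends to the law of the largest
eigenvalue of a traceless hermitian $r\times r$ matrix $H$ with density
proportional to $e^{-\on{tr}H^2/2}$.
\end{corollary}

\subsubsection{Functional description of conformal blocks}

\begin{thm}\label{thm:eq}
Let $C$ be a Petri curve and let $D=P_1+\cdots+P_N$ be reduced and regular.
A multilinear invariant $F\in I_D$ comes from a conformal block iff
$$
F(\phi(P_1),\ldots,\phi(P_N))=0
$$
for every line bundle $A$ of degree $N-n-1$ and every $\phi\in V\otimes H^0(A)$.
\end{thm}

These conditions have a simple meaning. The Hecke modification along the lines
$\CC\phi(P_i)$ contains $A^{-1}(D)$, which has degree $n+1$, so it is unstable.
The theorem says that there is no other constraint.

\subsubsection{Arbitrary level}

\begin{thm}\label{thm:level}
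Let $k\geq1$.

a) If $N\leq g$, the curve $C$ is general, and $D$ is general with prescribed
multiplicities, then $R_{D,k}=I_{D,k}$.

b) If $N\geq g+r+2$, the curve $C$ is Petri, and $D$ is reduced and regular, then
$R_{D,k}\neq I_{D,k}$.

c) Let $r=2$ and let $D$ be reduced and regular. If $C$ is Petri, then
$R_{D,k}=I_{D,k}$ iff $N\leq g+3$. If $C$ is general, then for every $N$ the space
$R_{D,k}$ is spanned by the products of $k$ invariants satisfying the
conditions of Thm.~\ref{thm:eq}.
\end{thm}

Part a) also applies to arbitrary coweights of $SL_r$. Write $\chi_i$ as a
partition of $m_i$ with last part zero. The corresponding product of Schubert
varieties lies in $X_D$, and restriction of sections to it is surjective
\cite[ch.~VIII]{Kumar}.

\subsubsection{Special curves and special divisors}

Neither hypothesis of Thm.~\ref{thm:dim} can be dropped.

\begin{thm}\label{thm:counter}
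Let $r=2$. Then $R_{D,k}\neq I_{D,k}$ for all $k$, although $N\leq g+3$, in the
following cases:

a) $C$ is hyperelliptic of genus $g\geq3$, and $D$ is reduced of degree $6$;

b) $C$ is general of genus $5$, and $D$ is a general canonical divisor.

For $k=1$ this holds for every $D$ of degree $6$ in a), and for every $D\in|K|$ in b).
The conjecture of \cite{ER} is therefore false in every genus $g\geq3$.
\end{thm}

\subsubsection{The splitting theorem}

The spaces $I_D$ are the fibers of a vector bundle $\cA$ on the symmetric power
$C^{(N)}$, defined in sect.~\ref{sect:bundle}. Our results follow from the
structure of $\cA$ along the fibers of the Abel-Jacobi map.

\begin{thm}\label{thm:split}
Let $C$ be Brill-Noether general and let $D$ be regular.

a) The space $R_D$ is the image of the evaluation map $H^0(|D|,\cA)\to I_D$.

b) If $t\geq1$, then on $|D|=\PP^t$ we have
$$
\cA\simeq\bigoplus_T\cO(r-1-\des_t(T)),
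$$
the sum being over the standard tableaux of shape $\la$.
\end{thm}

The proof also gives a statement on classical theta functions. Let $u_n$ be the
number of words of length $g$ in the letters $1,\ldots,r$ with no weakly
increasing subsequence longer than $n$.

\begin{thm}\label{thm:theta}
Let $C$ be Brill-Noether general, let $1\leq n\leq g-1$, and let $\cI$ be the ideal
of $W_{g-1-n}\subset\Pic^{g-1-n}(C)$. For a general line bundle $\cN$
algebraically equivalent to $r\Theta$, the sheaf $\cI^r\otimes\cN$ has no higher
cohomology, and $h^0(\cI^r\otimes\cN)=u_n$.
\end{thm}

\subsection{Comparison with earlier work}

For $n=g$ and general $D$, the images of the maps $\cH_D$ are birationally the
fibers of a rational map from the moduli space to $\PP^{(r-1)g}$. This was studied
by Alzati-Bolognesi \cite{AB} and Bolognesi-Brivio \cite{BB}. For hyperelliptic
curves and $r=2$, Bolognesi and Fern\'andez Vargas \cite{BF} described the theta map
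on these fibers as an osculating projection. Thm.~\ref{thm:counter}, a) is an
instance of the same phenomenon. For $r=2$ and reduced $D$, the number $\dim R_D$
is the dimension of the span of the points of the Kummer variety given by the
bundles $\cO(D_+)\oplus\cO(D_-)$, where $D=D_++D_-$ and $\deg D_\pm=n$. The value
$\tau_2=2$ is thus Fay's trisecant identity.

We apply Mukai's transform \cite{Mukai} to $\cA$. The result is a Schur complex in
the sense of Akin-Buchsbaum-Weyman \cite{ABW}, who used such complexes to resolve
powers of ideals of maximal minors. Lemma~\ref{lemma:gen} is a form of the
continuous generation theorem of Pareschi and Popa \cite{PP1}. These authors also
proved the vanishing in Thm.~\ref{thm:theta} for the first power of $\cI$, on every
curve \cite{PP2}. Our main observation is that the Brill-Noether inequalities make
one half of the relevant Schur complexes acyclic, and the duals of the other half
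acyclic, so that Horrocks' criterion applies.

Restricted to a pencil, Thm.~\ref{thm:split} gives the scrollar invariants of
rectangular partitions, in the sense of Castryck-Vermeulen-Zhao \cite{CVZ}. Words
with no long increasing subsequence also occur in counts of maps from a curve to
projective space, see \cite{LS} and the references there.

\subsection{Open problems}

1) We do not compute $\dim R_{D,k}$ for $k\geq2$ and $N>g$, except when $r=2$ and
$N\leq g+3$. One may ask whether Thm.~\ref{thm:level}, a) holds up to $N=g+r+1$.

2) Other groups remain to be treated, as do general coweights of $SL_r$ outside
the range of Thm.~\ref{thm:level}, a).

3) The conjecture of \cite{ER} also predicts a flat connection on the kernels. We
do not know whether one exists over the open set of Thm.~\ref{thm:dim}.

\section{Theta functions in Hecke coordinates}\label{sect:bundle}

\subsection{The bundles $\cA_\xi$}

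Let $\sigma:C^N\to C^{(N)}$ be the quotient map. For a line bundle $\xi$ on $C$,
let $\xi^{(N)}$ be the line bundle on $C^{(N)}$ to which $\xi^{\boxtimes N}$
descends. It restricts to $\cO(\deg\xi)$ on each linear system $|D|$.

Let $\cB_\xi$ be the part of $\sigma_*(V^*\otimes\xi)^{\boxtimes N}$ on which
$\SG_N$ acts by the sign, and let $\cA_\xi=\cB_\xi^G$. These are vector bundles.
Their ranks are $r^N$ and $f^\la$, where $f^\la$ is the number of standard
tableaux of shape $\la$. We have $\cA_{\xi\otimes\eta}=\cA_\xi\otimes\eta^{(N)}$.

Let $Q$ be the Quot scheme of length $N$ quotients $V^*\otimes\cO_C\to\cT$. It is
smooth of dimension $rN$. Writing the kernel as $\cE^*$, we identify the fiber of
$\pi:Q\to C^{(N)}$ over $D$ with $X_D$. Indeed, all fibers have dimension
$(r-1)N$, so $\pi$ is flat with Cohen-Macaulay fibers. They are reduced, because
$\pi$ is smooth at the cyclic quotients, which are dense in each fiber.

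Let $\cL_\xi$ be the line bundle on $Q$ with fiber $\det H^0(\cT\otimes\xi)$. Since
$\cL$ has fiber $\det R\Gamma(\cE^*\otimes\xi)^{-1}$, the restriction of $\cL_\xi$
to $X_D$ is $\cH_D^*\cL$. This line bundle has no higher cohomology
\cite[ch.~VIII]{Kumar}. So $\pi_*\cL_\xi$ is a vector bundle with fibers
$H^0(X_D,\cH_D^*\cL)$. The next lemma is a form of the identification of Weyl and
Demazure modules \cite{CL}.

\begin{lemma}\label{lemma:demazure}
There is a $G$-equivariant isomorphism $\cB_\xi\to\pi_*\cL_\xi$. In particular, the
fiber of $\cA_\xi$ at $D$ is $I_D$.
\end{lemma}

\begin{proof}
For $U\subset C$ affine, the sections of $\cB_\xi$ over $U^{(N)}$ are
$\Lambda^NH^0(U,V^*\otimes\xi)$. Send $s_1\wedge\cdots\wedge s_N$ to the wedge
product of the images of the $s_i$ in $H^0(\cT\otimes\xi)$. Over a reduced divisor,
this is the identity of $\bigotimes_i(V^*\otimes\xi)_{P_i}$. Hence it defines a
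morphism of vector bundles of the same rank. It is enough to prove that this
morphism is surjective in codimension one, that is, at $D=2P+P_3+\cdots+P_N$ with
distinct points.

Choosing each $s_i$ to vanish on all connected components of $D$ but one, we
reduce to $D=2P$. Trivialize $\xi$ near $P$ and let $z$ be a local coordinate.
For independent $v,v'\in V^*$, the section $v\wedge v'$ is nonzero at some quotient
$\CC_P^2$, and $v\wedge zv$ is nonzero at some quotient $\cO/z^2$. So the image
contains the nonisomorphic irreducible $GL(V)$-modules $\Lambda^2V^*$ and $S^2V^*$.
Their dimensions add up to $r^2$.
\end{proof}

Let us fix a point $P_0$ and a line bundle $\xi_0$ of degree $g-1+n$. We set
$$
\cA=\cA_{\xi_0},\qquad \cA(m)=\cA_{\xi_0(mP_0)} .
$$
On $|D|$, the bundle $\cA(m)$ is the usual twist of $\cA$.

\subsection{The sections $\vartheta_\xi$}\label{sect:theta}

For $\xi$ of degree $g-1+n$, the determinant of $R\Gamma(\cE^*\otimes\xi)$ gives a
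section $\vartheta_\xi\in CB_1$, defined up to a scalar. By \cite[Thm.~3]{BNR} and
\cite{BL}, the space $CB_1$ is dual to $H^0(\Pic^{g-1}(C),\cO(r\Theta))$, and the
$\vartheta_\xi$ correspond to evaluations at points. Therefore $\dim CB_1=r^g$, and
the $\vartheta_\xi$ with $h^1(\xi)=0$ span $CB_1$.

If $h^1(\xi)=0$, then $V^*\otimes H^0(\xi)$ has dimension $N$, so
$$
H^0(C^{(N)},\cA_\xi)=\Lambda^N(V^*\otimes H^0(\xi))
$$
is a line. By the construction of Lemma~\ref{lemma:demazure}, the value at $D$ of a
generator of this line is the determinant of
$V^*\otimes H^0(\xi)\to H^0(\cT\otimes\xi)$. This is $\cH_D^*\vartheta_\xi$. So $R_D$ is
spanned by the values of these generators. In particular, $\dim R_D$ is a lower
semicontinuous function of $D$.

\section{Schur complexes on the Jacobian}

\subsection{The functor $\bS$}

Let $M=[M^0\to M^1]$ be a complex of vector bundles on a $\CC$-scheme. Define
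$\bS(M)$ as the direct summand of the complex $(V^*\otimes M)^{\otimes N}$ on which
$G$ acts trivially and $\SG_N$ acts by the sign. The functor $\bS$ commutes with base
change and preserves homotopy equivalences. Its terms are
$$
\bS^p(M)=\left(\Lambda^{N-p}(V^*\otimes M^0)\otimes S^p(V^*\otimes M^1)\right)^G .
$$
Let $S_\mu$ denote the Schur functors and $\mu'$ the transpose of $\mu$. The Cauchy
formulas give
\begin{equation}\label{eq:terms}
\bS^p(M)=\bigoplus S_{\mu'}M^0\otimes S_\nu M^1 .
\end{equation}
The sum is over the partitions $\nu\subset\la$ of size $p$, and $\mu$ is the
complement of $\nu$, that is, $\mu_i+\nu_{r+1-i}=n$.

\begin{lemma}\label{lemma:ampl}
Let $M^0,M^1$ have ranks $h^0,h^1$. If $\bS^p(M)\neq0$, then
$$
p\leq n\min(r,h^1),\qquad N-p\leq r\min(n,h^0),
$$
and either $h^0\geq n$ or $h^1\geq r$.
\end{lemma}

\begin{proof}
In a nonzero term of (\ref{eq:terms}), $\nu$ has at most $h^1$ rows and $\mu$ has at
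most $h^0$ columns. If $h^1<r$, then $\nu_r=0$, so $n=\mu_1\leq h^0$.
\end{proof}

\subsection{Acyclicity}

Let $J=\Pic^0(C)$, and let $\cU$ be the Poincar\'e bundle on $C\times J$, normalized
at $P_0$. We denote all projections to $J$ by $p$. For $j\in\mathbb Z$, represent
$Rp_*(\xi_0(-jP_0)\otimes\cU)$ by a two-term complex $M_j$ of vector bundles, and set
$S_j=\bS(M_j)$. The K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
Rp_*\left(\cA(-j)\otimes\cU^{(N)}\right)\simeq S_j .
\end{equation}

\begin{prop}\label{prop:acyclic}
Let $C$ be Brill-Noether general.

a) For $j\leq r$, the dual complex $S_j^\vee$ has cohomology only in degree $0$.
For $j=0$, this cohomology sheaf is torsion-free.

b) For $j\geq r$, the complex $S_j$ has cohomology only in degree $N$.

c) Let $\cM_j$ be the cohomology sheaf in b). If $C$ is Petri, then a local section
of $\cM_j$ which vanishes in the fiber at every closed point is zero.
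\end{prop}

\begin{proof}
We use the following criterion. Let $L$ be a bounded complex of vector bundles on
$J$ in degrees $\leq0$. Suppose that at each scheme point $\zeta$, it is homotopy
equivalent to a complex of free modules in degrees $[-s(\zeta),0]$, with
$s(\zeta)\leq\dim\cO_\zeta$. Then $L$ has cohomology only in degree $0$. This
follows from the acyclicity lemma \cite{PS}, applied at a generic point of the
support of the negative cohomology. Moreover, by the Auslander-Buchsbaum formula,
$s(\zeta)=\dim\cO_\zeta$ at every associated point of the cohomology sheaf.

At $\zeta$, we may replace $M_j$ by a minimal complex. Its ranks $h^0,h^1$ are the
dimensions of the cohomology of the corresponding line bundle. Riemann-Roch and
Brill-Noether generality give
\begin{equation}\label{eq:BN}
h^0-h^1=n-j,\qquad h^0h^1\leq\dim\cO_\zeta .
\end{equation}
We need only consider points where $\bS$ of the minimal complex is nonzero. There
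$h^0\geq n$ or $h^1\geq r$.

a) If $j\leq r$, then $h^1\geq r$ implies $h^0\geq n$. So $h^0\geq n$ in both cases.
By Lemma~\ref{lemma:ampl}, for $L=S_j^\vee$ we have
$$
s(\zeta)\leq nh^1\leq h^0h^1\leq\dim\cO_\zeta .
$$
If $j=0$, then either $h^1=0$ and $s(\zeta)=0$, or $h^0>n$ and the middle inequality
is strict. So the only associated point is the generic point of $J$.

b) If $j\geq r$, then $h^0\geq n$ implies $h^1\geq r$. So $h^1\geq r$ in both cases.
For $L=S_j[N]$ we have
\begin{equation}\label{eq:chain}
s(\zeta)\leq rh^0\leq h^0h^1\leq\dim\cO_\zeta .
\end{equation}

c) Let $\zeta$ be an associated point of $\cM_j$. We claim that the stalk
$\cM_{j,\zeta}$ is killed by the maximal ideal. Equality holds in (\ref{eq:chain}).
If $h^0=0$, then $\cO_\zeta$ is a field. Otherwise $h^1=r$, and $\bS^N$ has rank one.

In this case, the entries of $\bS^{N-1}\to\bS^N$ are linear forms, with constant
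coefficients, in the entries of the differential $\delta:M^0\to M^1$. These forms
have no common zero other than $\delta=0$. Indeed, a nonzero complex matrix $\delta$
has a cokernel of dimension $<r$, so its Schur complex has no cohomology in degree
$N$, by Lemma~\ref{lemma:ampl}. Hence $\cM_{j,\zeta}$ is the quotient of $\cO_\zeta$ by
the entries of $\delta$. This is the local ring at $\zeta$ of the Brill-Noether scheme
$W^{h^0-1}\setminus W^{h^0}$, which is smooth. As $\zeta$ is associated, this ring is a
field, and the claim is proved.

A nonzero section of $\cM_j$ is nonzero at some associated point $\zeta$. By the
claim it is nonzero in the fiber at $\zeta$, hence in the fiber at a general closed
point of the closure of $\zeta$.
\end{proof}

\section{Splitting on linear systems (proof of Thm.~\ref{thm:split})}

In this section and the next one, $C$ is Brill-Noether general.

\subsection{The Fourier-Mukai transform}

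Let $a:C^{(N)}\to\Pic^N(C)$ be the Abel-Jacobi map. The line bundle $\cU^{(N)}$ is
the pull-back of a Poincar\'e bundle $\cP$ on $\Pic^N(C)\times J$. For
$y\in\Pic^N(C)$ and $\eta\in J$, denote by $\cP_y$ and $\cP_\eta$ its restrictions to
the two kinds of fibers. By \cite{Mukai}, the functor
$$
\Psi(L)=\left(Rp_*(L\otimes\cP)\right)^\vee
$$
is an anti-equivalence from $D^b(\Pic^N(C))$ to $D^b(J)$. It satisfies
$\Psi(\CC_y)=\cP_y^{-1}$ and $\Psi(\cP_\eta^{-1})=\CC_\eta$.

For a vector bundle $\cF$ on $C^{(N)}$, set $\wh\cF=\Psi(Ra_*\cF)$. By
(\ref{eq:kunneth}), the transform of $\cA(-j)$ is $S_j^\vee$. For any $y$ and $l$,
\begin{equation}\label{eq:hom}
\Hom(Ra_*\cF,\CC_y[-l])=H^{-l}(J,\wh\cF\otimes\cP_y).
\end{equation}
Let $y=a(D)$. If $h^1(D)=0$, then $a$ is a projective bundle near $y$, and base
change gives
\begin{equation}\label{eq:FM}
H^l(|D|,\cF)^*=H^{-l}(J,\wh\cF\otimes\cP_y).
\end{equation}
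If $h^0(D)=1$, then $a$ is a closed embedding over a neighborhood of $y$, so
(\ref{eq:FM}) still holds for $l=0$.

\begin{lemma}\label{lemma:gen}
Let $D$ be regular. Suppose that $\wh\cF$ is a sheaf. Let $\Sigma\subset J(\CC)$ be
such that a section of $\wh\cF\otimes\cP_y$ vanishing in the fibers at all points of
$\Sigma$ is zero. Then $H^0(|D|,\cF)$ is spanned by the restrictions of the spaces
$H^0(C^{(N)},\cF\otimes\eta^{(N)})$, $\eta\in\Sigma$.
\end{lemma}

These restrictions make sense because $\eta^{(N)}$ is trivial on $|D|$.

\begin{proof}
A nonzero linear form on $H^0(|D|,\cF)$ is a nonzero morphism
$\alpha:Ra_*\cF\to\CC_y$. Its transform $\Psi(\alpha):\cP_y^{-1}\to\wh\cF$ is nonzero.
By assumption there are $\eta\in\Sigma$ and $\beta:\wh\cF\to\CC_\eta$ with
$\beta\circ\Psi(\alpha)\neq0$. Write $\beta=\Psi(s)$, where
$$
s\in\Hom(\cP_\eta^{-1},Ra_*\cF)=H^0(C^{(N)},\cF\otimes\eta^{(N)}).
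$$
Then $\alpha\circ s\neq0$. So $\alpha$ does not vanish on the restriction of $s$.
\end{proof}

Apply the lemma to $\cF=\cA$ and $\Sigma=\{\eta\,|\,h^1(\xi_0\otimes\eta)=0\}$. The
hypothesis holds because $S_0^\vee$ is a torsion-free sheaf and $\Sigma$ is open and
dense. Together with sect.~\ref{sect:theta}, this proves Thm.~\ref{thm:split}, a).

\subsection{The Hilbert polynomial}

Denote by $s_\mu$ the Schur functions and by $f^{\la/\mu}$ the number of standard
tableaux of shape $\la/\mu$. We view $s_\mu(1^b)$ as a polynomial in $b$.

\begin{lemma}\label{lemma:chi}
For every integer $m$,
$$
\chi(J,S_{-m}^\vee)=\sum_{\mu\subset\la,\ |\mu|=t}f^{\la/\mu}\,s_\mu(1^{m+r}).
$$
\end{lemma}

\begin{proof}
The Chern character of $M=M_{-m}$ is $n+m-\theta$, where $\theta$ is the class of the
theta divisor \cite[ch.~VIII]{ACGH}. The $i$th Adams operation sends it to
$n+m-i\theta$. Therefore
$$
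\sum_l z^l\on{ch}(\Lambda^lM)=(1+z)^{n+m}\exp\left(-\frac{\theta z}{1+z}\right).
$$
The class $\on{ch}\bS(M)$ is the coefficient of $s_\la(z_1,\ldots,z_r)$ in the product
of these series over $z=z_1,\ldots,z_r$. Since $\int_J\theta^g=g!$, the number
$\chi(J,S_{-m}^\vee)$ is the coefficient of $s_\la$ in
$$
Y(z)=\prod_i(1+z_i)^{n+m}\Big(\sum_i\frac{z_i}{1+z_i}\Big)^g .
$$
By Weyl's integration formula, this coefficient is
$$
\frac{(-1)^{r(r-1)/2}}{r!}\on{res}_{z=0}\ Y(z)\prod_{i<i'}(z_i-z_{i'})^2
\prod_i\frac{dz_i}{z_i^{n+r}} .
$$
Substitute $z_i=w_i/(1-w_i)$. The total exponent of $1-w_i$ is
$$
-(n+m)-2(r-1)-2+(n+r)=-(m+r).
$$
We obtain the coefficient of $s_\la(w)$ in $(\sum_iw_i)^g\prod_i(1-w_i)^{-m-r}$. The
product equals $\sum_\mu s_\mu(1^{m+r})s_\mu(w)$ by the Cauchy identity, and Pieri's
rule concludes.
\end{proof}

For $|\mu|=t\geq1$, we have by \cite[Prop.~7.19.12]{Stanley}
\begin{equation}\label{eq:descents}
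s_\mu(1^b)=\sum_{T'}\binom{b-1-\des_t(T')+t}{t},
\end{equation}
where $T'$ runs over the standard tableaux of shape $\mu$. A standard tableau of
shape $\la$ consists of such a $T'$ and of a standard tableau of shape $\la/\mu$. So
for $h^1(D)=0$, formula (\ref{eq:FM}) and Lemma~\ref{lemma:chi} give
\begin{equation}\label{eq:hilb}
\chi(|D|,\cA(m))=\sum_T\chi\big(\PP^t,\cO(m+r-1-\des_t(T))\big).
\end{equation}

\subsection{End of the proof}

Let $t\geq1$ and let $D$ be regular, so that $h^1(D)=0$. By (\ref{eq:FM}) and
Prop.~\ref{prop:acyclic}, a),
$$
H^l(|D|,\cA(-j))=0\quad\text{for } l>0,\ j\leq r .
$$
By Serre duality on $J$, we also have
$H^l(|D|,\cA(-j))=H^{g+l}(J,S_j\otimes\cP_y^{-1})$. So Prop.~\ref{prop:acyclic}, b)
gives
$$
H^l(|D|,\cA(-j))=0\quad\text{for } l<t,\ j\geq r .
$$
Hence no twist of $\cA$ has cohomology in degrees $0<l<t$. By Horrocks' criterion
\cite{Horrocks}, or Grothendieck's theorem if $t=1$, the restriction of $\cA$ to $|D|$
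is a sum of line bundles $\cO(e)$.

The twist $\cA(-r)$ has no cohomology at all, so $r-t\leq e\leq r-1$. The integers
$r-1-\des_t(T)$ lie in the same interval. For $e$ in this interval, the $t$ polynomials
$\binom{m+e+t}{t}$ in $m$ are linearly independent, since their values at
$m=1-r,\ldots,t-r$ form a unitriangular matrix. So (\ref{eq:hilb}) determines the
multiplicities. This proves Thm.~\ref{thm:split}, b). \qed

\section{The image of conformal blocks at level one}

\subsection{Dimensions (proof of Thm.~\ref{thm:dim} and Cor.~\ref{cor:gue})}

If $t\leq0$, then $|D|$ is a point. So $R_D=I_D$, which has dimension
$f^\la=\tau_n$. If $t\geq1$, then by Thm.~\ref{thm:split}, $R_D$ is the fiber at $D$
of the sum of the summands $\cO(e)$ with $e\geq0$. There are $\tau_n$ of them.

If $t\leq r+1$, the inequality $\des_t(T)\geq r$ would force $1,\ldots,r+1$ to lie
in distinct rows. So $\tau_n=f^\la$. If $t\geq r+2$, the tableau filled column by
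column has the descents $1,\ldots,r-1,r+1$. So $\tau_n<f^\la$.

By the RSK correspondence \cite[ch.~7]{Stanley}, $u_n=\sum f^\nu s_\nu(1^r)$, the sum
being over the partitions $\nu\subset\la$ of size $g$. If $\mu$ is the complement of
$\nu$, then $f^\nu=f^{\la/\mu}$ and $s_\nu(1^r)=s_\mu(1^r)$. Thus
\begin{equation}\label{eq:words}
u_n=\sum_{|\mu|=t}f^{\la/\mu}s_\mu(1^r).
\end{equation}
Let $t\geq1$. By (\ref{eq:descents}), $s_\mu(1^r)$ is at least the number of standard
tableaux of shape $\mu$ with at most $r-1$ descents. Equality holds iff no tableau
has fewer than $r-1$ descents. This means that $\mu$ has $r$ rows, or equivalently
that $\nu_1\leq n-1$. Therefore
\begin{equation}\label{eq:sandwich}
u_{n-1}\leq\tau_n\leq u_n .
\end{equation}
For $n\geq g+1$ this gives $\tau_n=r^g$. For $n=g$, the term $\nu=(g)$ makes the
second inequality strict. The sequence $\tau_n$ is nondecreasing, as one sees from
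the inclusions $X_{NP}\subset X_{(N+r)P}$ given by $\cE\mapsto\cE(P)$. This completes
the proof of Thm.~\ref{thm:dim}.

The ratio $u_n/r^g$ is the distribution function of the length of the longest weakly
increasing subsequence in a random word. Tracy and Widom \cite{TW} proved that this
length, rescaled as in Cor.~\ref{cor:gue}, tends in law to the stated eigenvalue.
The limit has a continuous distribution function which vanishes at $0$. So the
corollary follows from (\ref{eq:sandwich}) and monotonicity. \qed

\subsection{Equations (proof of Thm.~\ref{thm:eq})}

Suppose first that $t<r$. Then $R_D=I_D$. Moreover
$\rho(g,r-1,N-n-1)=(r-1)t-r^2<0$, so $h^0(A)<r$. Hence $\phi$ takes its values in a
hyperplane of $V$, and every invariant satisfies the conditions.

Suppose that $t\geq r$. Let $\omega$ be the canonical bundle of $C^{(N)}$, and set
$\cF=\cA(-t)^\vee\otimes\omega$. The normal bundle of $|D|$ is trivial, so $\cF$
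restricts to $\cA^\vee(-1)$ on $|D|$. By Thm.~\ref{thm:split}, the annihilator of
$R_D$ in $I_D^*$ is therefore the image of $H^0(|D|,\cF)$.

By Serre duality on $C^{(N)}$ and (\ref{eq:kunneth}), we have
$$
\wh\cF=(-1)^*S_t[N]=(-1)^*\cM_t .
$$
By Prop.~\ref{prop:acyclic}, c), Lemma~\ref{lemma:gen} applies with $\Sigma=J(\CC)$.
So the annihilator of $R_D$ is spanned by the values at $D$ of the global sections of
the bundles $\cA_\xi^\vee\otimes\omega$, where $\deg\xi=g-1+n-t$.

Set $A=K\otimes\xi^{-1}$. It is an arbitrary line bundle of degree $N-n-1$. As an
$\SG_N$-equivariant bundle, the canonical bundle of $C^N$ is $K^{\boxtimes N}$ twisted
by the sign. Duality for the finite map $\sigma$ then gives
$$
\cB_\xi^\vee\otimes\omega=\left(\sigma_*(V\otimes A)^{\boxtimes N}\right)^{\SG_N}.
$$
The space of sections of this bundle is $S^N(V\otimes H^0(A))$. It is spanned by the
powers $\phi^{\otimes N}$, whose projections span the sections of the summand
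$\cA_\xi^\vee\otimes\omega$. The value at $D$ of such a projection is the linear form
$F\mapsto F(\phi(P_1),\ldots,\phi(P_N))$. \qed

\subsection{Theta functions (proof of Thm.~\ref{thm:theta})}

Write $M_0=[M^0\to M^1]$, with differential $\delta$. Identify $J$ with
$\Pic^{g-1-n}(C)$ by $\eta\mapsto K\otimes\xi_0^{-1}\otimes\eta^{-1}$. The maximal minors
of $\delta$ then generate $\cI$ \cite[ch.~IV]{ACGH}. They define a surjection
$$
(\Lambda^nM^{0\vee})^{\otimes r}\to\cI^r\otimes(\det M_0)^{-r}.
$$
On the other hand, the sheaf $S_0^\vee$ is a quotient of $S_{(r^n)}M^{0\vee}$, hence of
the same bundle $(\Lambda^nM^{0\vee})^{\otimes r}$. Where $\delta$ is surjective, both
quotient maps are given by restriction to $\ker\delta$. Both quotients are
torsion-free, so they coincide:
$$
S_0^\vee\simeq\cI^r\otimes(\det M_0)^{-r}.
$$
The class of $(\det M_0)^{-r}$ is $r\theta$. Let $y$ be general. If $N<g$, then $y$ is
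not in the image of $a$, and $S_0^\vee\otimes\cP_y$ has no cohomology by
(\ref{eq:hom}). If $N\geq g$, it has no higher cohomology by (\ref{eq:FM}). In both
cases its Euler characteristic is $u_n$, by Lemma~\ref{lemma:chi} and
(\ref{eq:words}). \qed

\section{Arbitrary level (proof of Thm.~\ref{thm:level})}

We pass from level one to level $k$ by means of a cover of degree $k$.

\subsection{A Brill-Noether general cover}

\begin{lemma}\label{lemma:cover}
Let $k\geq2$. A general curve $C$ of genus $g$ has a cover $\varpi:C'\to C$ of degree
$k$ such that $C'$ is Brill-Noether general of genus $kg$, and
$\varpi_*\cO_{C'}=\cO_C\oplus\bigoplus_{i=1}^{k-1}L_i^{-1}$ with $\deg L_i=1$.
\end{lemma}

\begin{proof}
Let $C_0$ be the curve obtained from $\PP^1$ by creating ordinary cusps at $g$ points
of $\CC^\times$. Let $C_0'$ be obtained by creating cusps at their $kg$ preimages under
$z\mapsto z^k$. Then $C_0'\to C_0$ is a cyclic cover, \'etale outside $0$ and $\infty$.
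It is defined by a $k$th root of $\cO([0]-[\infty])$.

Consider a versal deformation of $C_0$, with sections $x,x'$ through $0,\infty$.
Multiplication by $k$ is \'etale on the relative Jacobian. So after an \'etale base
change, the root extends to a line bundle $L$ with $L^k\simeq\cO(x-x')$. It defines
a family of cyclic covers, totally ramified at $x$ and $x'$ and \'etale elsewhere.
Here $L_i=L^i(x')$, and the covering curves have genus $kg$.

By \cite{EH}, the Brill-Noether inequalities hold for line bundles on any rational
curve with ordinary cusps, whatever the position of the cusps. They therefore hold on
the compactified Jacobian of $C_0'$. Indeed, a torsion-free sheaf of rank one which is
not invertible at $c$ cusps comes from a line bundle on the partial normalization, and
$\rho(kg-c,s,d-c)=\rho(kg,s,d)-c$. The relative compactified Jacobian is proper, so
the inequalities hold on the nearby curves $C'$. The corresponding curves $C$ include
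a general curve of genus $g$.
\end{proof}

\subsection{Proof of a)}

The case $k=1$ is in Thm.~\ref{thm:dim}. For $k\geq2$, take the cover of
Lemma~\ref{lemma:cover}. We have $h^0(K\otimes L_i)=g$. So for a general point $P$,
we have $h^0(K\otimes L_i(-gP))=0$, hence $h^0(L_i^{-1}(gP))=0$ by Riemann-Roch. We
also have $h^0(gP)=1$. Therefore $h^0(\varpi^*(NP))=1$ for $N\leq g$.

By semicontinuity, $D'=\varpi^*D$ satisfies $h^0(D')=1$ for a general $D$ with
prescribed multiplicities. We may assume that $D$ avoids the branch points.
Thm.~\ref{thm:dim}, applied to $C'$, gives $R_{D'}=I_{D'}$.

Pull-back by $\varpi$ maps $\Bun_r(C)_{\cO(D)}$ to $\Bun_r(C')_{\cO(D')}$. It pulls
the determinant bundle back to $\cL^k$, because $\varpi_*\cO_{C'}$ has rank $k$. It is
compatible, through the Hecke maps, with the diagonal embedding
$X_D\to X_D^k=X_{D'}$. Hence $R_{D,k}$ contains the image of $I_{D'}$ under
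$$
H^0(X_D,\cH_D^*\cL)^{\otimes k}\to H^0(X_D,\cH_D^*\cL^k).
$$
This multiplication map is surjective, by projective normality of Schubert varieties
\cite[ch.~VIII]{Kumar}. It remains surjective on $G$-invariants, so
$R_{D,k}=I_{D,k}$.

\subsection{Proof of b) and c)}\label{sect:bc}

Under the hypotheses of b), Thms.~\ref{thm:dim} and \ref{thm:eq} provide $F\in I_D$ and
$\phi$ with $F(\phi(P_1),\ldots,\phi(P_N))\neq0$. The Hecke modification along the lines
$\CC\phi(P_i)$ has slope $n$ and contains $A^{-1}(D)$, so it is unstable. By the
Hilbert-Mumford criterion, every element of $CB_k$ vanishes at unstable bundles.
Hence $F^k\notin R_{D,k}$.

Let $r=2$. By Kempe's theorem (see \cite{HMSV}), the algebra $\bigoplus_kI_{D,k}$ is
generated by $I_D$. The first assertion of c) therefore follows from
Thm.~\ref{thm:dim} and b). For a general curve, the algebra $\bigoplus_kCB_k$ is
generated by $CB_1$, by Abe's theorem \cite{Abe}. So the second assertion follows
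from Thm.~\ref{thm:eq}. \qed

\section{Jumps of the filtration (proof of Thm.~\ref{thm:counter})}

Recall that a configuration of $2n$ points of $\PP^1$ is stable iff fewer than $n$ of
them coincide. By Kempe's theorem, each $I_{D,k}$ embeds the quotient
$(\PP^1)^{2n}/\!/SL_2$ in a projective space.

\subsection{Hyperelliptic curves}

Let $\phi:C\to\PP^1$ be the hyperelliptic map and $A=\phi^*\cO(1)$. At most two of the
six points $\phi(P_i)$ coincide, so some element of $I_{D,k}$ is nonzero at this
configuration. The corresponding bundle has slope $3$ and contains $A^{-1}(D)$, of
degree $4$. As in sect.~\ref{sect:bc}, we get $R_{D,k}\neq I_{D,k}$.

\subsection{Canonical divisors in genus five}

A general canonical curve $C\subset\PP^4$ is an intersection of quadrics and lies on a
smooth one. Choose coordinates in which this quadric is $x_1x_4-x_2x_3=x_0^2$, and in
which $x_0=0$ is a general hyperplane, cutting out $D=P_1+\cdots+P_8$. The matrix
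$$
\gamma=\frac1{x_0}\begin{pmatrix}x_1&x_2\\x_3&x_4\end{pmatrix}
$$
is a rational map from $C$ to $SL_2$. At $P_i$ it has an expansion
$z^{-1}\gamma_0+\gamma_1+\cdots$, with $\gamma_0$ of rank one. Let $\ell_i$ and $\ell_i'$
be the kernel and the image of $\gamma_0$. The vanishing of the residue of $\det\gamma$
means that $\gamma_1\ell_i\subset\ell_i'$. Hence $\gamma$ maps the Hecke modification
along $(\ell_i)$ to the one along $(\ell_i')$. It is an isomorphism, since
$\det\gamma=1$.

The pairs $(\ell_i,\ell'_i)$ are the coordinates of the $P_i$ on the quadric surface
$x_0=x_1x_4-x_2x_3=0$. No three of the $P_i$ are collinear, so both configurations are
stable. If they were projectively equivalent, the $P_i$ would lie on a curve of
bidegree $(1,1)$, hence in a plane. This contradicts $h^0(K-D)=1$. So $I_{D,k}$ separates
the two configurations, while $R_{D,k}$ does not.

\subsection{Failure of the conjecture}

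At level one, $\dim R_D$ is lower semicontinuous in $D$ (sect.~\ref{sect:theta}). So
the strict inclusion $R_D\subset I_D$ persists for all $D$ of degree $6$ in the first
example, and for all $D\in|K|$ in the second.

Take $D=2(P_1+P_2+P_3)$, which corresponds to the simple coroot at three points. For
any $g\geq3$, Thm.~\ref{thm:dim} gives $\dim\Fil_D=2^g-5$ on a general pointed curve,
whereas $\dim\Fil_D\geq2^g-4$ on a hyperelliptic curve. So the kernels do not form a
vector bundle over the moduli space of curves with three marked points.

The dimension can also jump on a fixed curve. On a general curve of genus $5$, take
$D=2D_0$ with $\deg D_0=4$. Then $\dim\Fil_D=18$ for general $D_0$, and
$\dim\Fil_D\geq19$ when $D_0$ is an odd theta-characteristic. \qed

\end{document}
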